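# One A/B Test Suffices: Removing Interference Bias in Arbitrary Matching Marketplaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delarue and Karakolios show that, in pricing experiments on matching marketplaces, the shadow price estimator is no more biased than the standard estimator when the treatment fraction is below a threshold. Their guarantees hold in a fluid limit with a fixed number of types. We remove the need for both restrictions. For every treatment fraction we construct an estimator that uses a single matching cycle and has error $o(n)$, uniformly over all markets with $n$ units, even if no two units are alike. The standard, shadow price and simulation-based estimators all have worst-case bias $\Omega(n)$. Convergence is necessarily slow: every estimator has worst-case error $\Omega(n/\log n)$. We also extend the Delarue–Karakolios bias comparison, with a sharp constant, to every finite market and every treatment fraction.

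## 1. Setting and results

### 1.1 Model

A *market* has a set $S$ of $m$ supply units and a finite set of potential customers. For $z=0$ (control) and $z=1$ (treatment), let $D_z$ be the customers who request a match when placed in arm $z$. Matching $i\in D_z$ to $j\in S$ yields value $v^z_{ij}\in[0,1]$, net of any discount. Let $\Phi_z(X)$ be the maximum $v^z$-weight of a matching between $X$ and $S$. The global treatment effect and the market size are
$$\Delta=\Phi_1(D_1)-\Phi_0(D_0),\qquad n=|D_0|+|D_1|+m .$$

Each customer is treated independently with probability $\rho\in(0,1)$. The platform observes $S$, and the arm and value vector of each customer who requests. These data are the inputs to its matching program. They are the same whether the matching ignores the discount (the *cost-excluded* design) or includes it.

In a *discount market*, $D_0\subseteq D_1$, there are base values $v^0=v$ for all of $D_1$, and one of the following holds:

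- $v^1=(1-\alpha)v$ with $0\le\alpha<1$. Put $\zeta=\alpha$.
- $v^1=v-\kappa$, where all $v_{ij}\ge v_{\min}>\kappa\ge0$. Put $\zeta=\kappa/v_{\min}$.

The *Poisson model* of Delarue and Karakolios [DK] is a random discount market. Units have finitely many types, with independent Poisson counts whose means are proportional to a density $\tau$. The estimand is $\mathbb E\Delta$, which [DK] divide by $\tau$. We write $\bar n=\mathbb En$. The *fluid limit* fixes the types and lets $\tau\to\infty$, so each unit has unboundedly many exact copies.

### 1.2 Best previous results

Bright, Delarue and Lobel [BDL] (for $\zeta=0$) and [DK] study three estimators. RCT is the Horvitz–Thompson estimator. SP replaces realized values by shadow prices. The simulation-based or Two-LP estimator SB rescales each arm's demand and solves two matching programs. Throughout, RCT and SP refer to the cost-excluded design, which [DK] recommend.

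The following are known **in the fluid limit**.

1. RCT has nonnegative bias. SP has no larger absolute bias if $\rho\le(1-\zeta)/(2-\zeta)$, and this threshold is tight [DK, Theorems 1 and 3]. For $\zeta=0$, [BDL] prove the comparison at $\rho=1/2$ and handle other $\rho$ by mixing SP with RCT.
2. SP is unbiased for every $\rho$ only if the treatment leaves the shadow prices unchanged [DK, Theorem 6].
3. SB is unbiased [BDL, DK].

For finite markets, [BDL] show that SP is the correct first-order approximation and that SB can be badly biased. Munro [Mu] estimates global effects in cutoff mechanisms with a fixed set of items and growing capacities. Delarue and Lobel [DL] find minimax static linear estimators in a generic network model, where strong interference makes the zero estimator optimal. I know of no previous estimator with vanishing bias per unit over all matching markets.

### 1.3 New results

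Let $\log^*$ be the iterated logarithm, taken to be at least 1.

**Theorem A (uniform removal of bias).** For every $\rho\in(0,1)$ there are an explicit randomized estimator $\hat\Delta$ and a constant $C_\rho$ such that, in every market,
$$\mathbb E|\hat\Delta-\Delta|\le \frac{C_\rho\, n}{(\log^* n)^{1/24}} .$$
In the Poisson model with $\bar n\ge1$, for any number of types and any rates,
$$\mathbb E|\hat\Delta-\mathbb E\Delta|\le \frac{C_\rho\,\bar n}{(\log^*\bar n)^{1/24}}.$$

The estimator uses the same data as SB and works under either design. It needs no assumption on the sign or size of the effect, the form of the discount, sparsity, or nondegeneracy. For every $\rho$, the ratio of its bias to that of RCT tends to zero along any growing sequence of markets where RCT's bias per unit stays bounded away from zero.

**Theorem B (lower bounds).** Fix $\rho\in(0,1)$.

1. Fix $\alpha\in[0,1)$ and $\theta\in\mathbb R$. Each of SB and $\theta\,\mathrm{SP}+(1-\theta)\,\mathrm{RCT}$ has absolute bias $\Omega(\bar n)$ along some sequence of Poisson models with $\bar n\to\infty$.
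2. For all large $n$, every estimator has $\mathbb E|\hat\Delta-\Delta|=\Omega\big((1-\rho)^2n/\log n\big)$ in some market of size $n$.

**Theorem C (sharp comparison in every finite market).** Let
$$\theta^*=\frac{2(1-\rho)(1-\zeta)}{(1-\rho)(1-\zeta)+\rho},$$
and let SP use the demand-optimal dual solution when the dual is not unique. The inequality
$$\big|\operatorname{bias}\big(\theta\,\mathrm{SP}+(1-\theta)\,\mathrm{RCT}\big)\big|\le\operatorname{bias}(\mathrm{RCT})$$
holds in every discount market with parameter $\zeta$ if and only if $0\le\theta\le\theta^*$. For these $\theta$ it also holds in the Poisson model at every finite $\tau$.

We have $\theta^*\ge1$ exactly when $\rho\le(1-\zeta)/(2-\zeta)$. So Theorem 3 of [DK] is the case $\theta=1$, $\tau\to\infty$.

Theorem A is the main result. Its constants are far too large for practical use; it establishes what one experiment can determine in principle. Theorem C applies at any size. The optimal rate between Theorems A and B(2) remains open, and B(2) is proved for fixed markets, not for the Poisson model.

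### 1.4 Method and credit

If each customer had only a few relevant supply units, the optimum would be nearly a sum of local terms. Local terms can be extrapolated from small sampling rates to rate 1. The difficulty is that the relevant edges depend on the prices of the full market, which is never observed.

We therefore alternate two steps. First, we estimate the full-market prices of the current sparse graph, with large but weakly dependent noise. Second, we use these noisy prices to learn a rule that gives every customer, observed or not, a short list of new edges.

Several ingredients have precedents:

- Extrapolation in the sampling rate goes back to Good and Toulmin [GT]. See [MS, PW] for complex-analytic treatments and [CEY] for its use under interference.
- Local estimation of matchings is standard given degree bounds and query access to the whole graph [NO, CR].
- Short lists for a *known* arrival distribution are studied in [ACR].
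- The counting argument in Lemma 3 follows the fingerprint idea of Kleitman and Winston [KW].

We use LP duality, König's theorem, and three inequalities from [BLM]. Let $F$ be a function of $N$ independent variables.

- *Efron–Stein:* $\operatorname{Var}F\le\sum_i\mathbb E(F-F_i)^2$ whenever $F_i$ does not depend on variable $i$.
- *McDiarmid:* if each variable changes $F$ by at most $b$, then $\Pr(F>\mathbb EF+t)\le e^{-2t^2/(Nb^2)}$.
- *Poisson Poincaré:* if the variables are Poisson and raising any one by 1 changes $F$ by at most 1, then $\operatorname{Var}F$ is at most the sum of their means.

## 2. Proof of Theorem A

The treated requesters contain each member of $D_1$ independently with probability $\rho$. The control requesters form such a sample of $D_0$, with probability $1-\rho$. It suffices to estimate each arm separately.

Until §2.5, fix one population $D$ with values $v_{ij}\in[0,1]$ and sampling probability $\rho$. Put $N=|D|$, $V=D\cup S$ and $n=N+m$. Let $\mathrm{OPT}$ be the maximum matching weight. Unmarked norms are Euclidean.

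**Independent samples.** A *Poisson sample of rate $\mu$* contains each $i\in D$ an independent Poisson$(\mu)$ number of times. From our data we can simulate any number of independent Poisson samples whose rates sum to $\rho$. Indeed, the count vector of a customer should be nonzero with probability $1-e^{-\rho}\le\rho$. So keep each observed customer with probability $(1-e^{-\rho})/\rho$ and draw its vector conditioned on being nonzero. Give everyone else the zero vector.

A Poisson sample of rate $\mu\le1/2$ provides either of the following:

- a *sequence* $x_1,\dots,x_s$ of independent uniform elements of $D$, with $s\sim\text{Poisson}(\mu N)$;
- independent uniform *marks* $\xi_i\in[0,1]$, $i\in D$, such that $X_r=\{i:\xi_i\le r\}$ is observed for all $r\le r_0:=\mu/2$. This uses $r_0\le1-e^{-\mu}$.

### 2.1 Local prices

Fix $\varepsilon\in(0,1/2]$. For a bipartite graph $H$ between $D$ and $S$, with weights $v$, define
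$$\psi(z)=\sum_{u\in V}(z_u+\varepsilon z_u^2),\qquad P(H)=\min\{\psi(z):z\in[0,1]^V,\ z_i+z_j\ge v_{ij}\ \ \forall ij\in H\}.$$
Let $z^H$ be the minimizer. A rule is *$R$-local* if its output at $u$ depends only on the weighted subgraph induced by the vertices within distance $R$ of $u$.

**Lemma 1.**

1. $0\le P(H)\le(1+\varepsilon)\mathrm{OPT}\le n$.
2. If $H\subseteq H'$, then $P(H')-P(H)\ge\varepsilon\|z^{H'}-z^H\|^2$.
3. For $w\ge1$ and $\sigma\in(0,1)$ there is an $R$-local rule, with $R=\operatorname{poly}(w/(\varepsilon\sigma))$, whose output $\tilde z\in[0,1]^V$ vanishes at isolated vertices and satisfies $\|\tilde z-z^H\|\le\sigma\sqrt n$ whenever $H$ has maximum degree at most $w$.

*Proof.* (1) An optimal dual solution of the full matching problem lies in $[0,1]^V$ and is feasible. Also $\mathrm{OPT}\le n/2$.

(2) We have $\psi(z')=\psi(z)+\langle\nabla\psi(z),z'-z\rangle+\varepsilon\|z'-z\|^2$. For $z=z^H$ and $z'=z^{H'}$, the inner product is nonnegative because $z'$ is feasible for $H$.

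(3) Let $F(z)=\psi(z)+3\sum_{ij\in H}(v_{ij}-z_i-z_j)_+$. If an edge $ij$ is violated, then $z_i<1$ and raising $z_i$ slightly lowers $F$. So $z^H$ minimizes $F$ on $[0,1]^V$. The subgradient
$$g(z)_u=1+2\varepsilon z_u-3\,\#\{\text{violated edges at }u\}$$
satisfies $|g(z)_u|\le3w$. By strong convexity, $\langle g(z),z-z^H\rangle\ge\varepsilon\|z-z^H\|^2$.

Start at $z=0$ and repeatedly replace $z$ by $z-\eta g(z)$, clipped to $[0,1]^V$, where $\eta=\varepsilon\sigma^2/(9w^2)$. The squared distances $e_t$ to $z^H$ satisfy $e_0\le n$ and
$$e_{t+1}\le(1-2\eta\varepsilon)e_t+9\eta^2w^2n .$$
Hence $e_R\le(e^{-2\eta\varepsilon R}+\sigma^2/2)n\le\sigma^2n$ for $R=\lceil\ln(2/\sigma^2)/(2\eta\varepsilon)\rceil$. The $R$-th iterate is $R$-local and is zero at isolated vertices. ∎

### 2.2 Extrapolating local statistics

A *list rule with cap $d\ge1$* assigns to each $i\in D$ a set $L(i)\subseteq S$ of size at most $d$. We require that $L(i)$ can be computed whenever $i$ is observed. A family of rules $(L_h,d_h)$ has *width* $w=\max(1,\sum_hd_h)$.

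Put $N_h(j)=\{i\in D:j\in L_h(i)\}$. For $X\subseteq D$, define a graph $H(X)$ on $X\cup S$ by
$$ij\in H(X)\iff\text{for some }h,\quad i\in X\cap N_h(j)\ \text{ and }\ |X\cap N_h(j)|\le d_h .$$
It has maximum degree at most $w$ and is computable from $X$. Adding a rule to the family only adds edges. The sets $N_h(j)$ may be arbitrarily large.

For a vector $y\in\mathbb R^S$ and $E\subseteq S$, write $y(E)=\sum_{j\in E}y_j$.

**Lemma 2.** Let $f_j(X)\in[0,1]$, $j\in S$, be the outputs of an $R$-local rule on $H(X)$. Let $\delta\in(0,1)$ and $Q=w(w+1)^R$. There are rates $r_l\in(0,r_0]$, weights $\omega_l$ and a number $1\le B\le\exp(\operatorname{poly}(Q/(r_0\delta)))$, depending only on $w,R,r_0,\delta$, such that $\hat f_j=\sum_l\omega_lf_j(X_{r_l})$ satisfies:

- **(a)** $|\mathbb E\hat f_j-f_j(D)|\le\delta$ for all $j$;
- **(b)** changing one mark changes $\hat f$ by at most $B$ in $\ell_1$ norm;
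- **(c)** $\operatorname{Var}\hat f(E)\le B^2|E|$ for all $E\subseteq S$.

*Proof.* A *query* $(h,j')$ returns $X\cap N_h(j')$ if this set has at most $d_h$ elements, and returns "full" otherwise. The neighbours of a vertex of $H(X)$ can be found with $w$ queries. A ball of radius $R$ has at most $(w+1)^R$ vertices. So $f_j(X)$ is computed by a decision tree of depth $Q$, which we pad so that every path has exactly $Q$ queries.

*A bound in the complex plane.* The function $p(r)=\mathbb Ef_j(X_r)$ is a polynomial in $r$, with $p(1)=f_j(D)$. We claim that
$$|p(r)|\le M:=3^Q(8/r_0)^{Qw}\quad\text{for all complex }r\text{ with }|1-r|\le1-r_0/4. \tag{1}$$

Write $f_j$ as the sum, over leaves, of the output times the product of the $Q$ answer indicators. Substitute
$$\mathbf 1\{\text{full}\}=1-\sum_{|Y|\le d_h}\mathbf 1\{X\cap N_h(j')=Y\}$$
and expand. At each position, a term uses an actual answer $Y$, the constant 1, or a subtracted set $Y$. This sorts the terms into $3^Q$ patterns.

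Each nonzero term is a coefficient in $[-1,1]$ times the indicator of an event $\{X\cap I=Y\}$, with $Y\subseteq I\subseteq D$ and $|Y|\le Qw$. Two terms with the same pattern have disjoint events. Indeed, at the first position where they differ, they prescribe different sets for the same query.

For $r$ as in (1) we have $|r|\le2$, so
$$|r^{|Y|}(1-r)^{|I\setminus Y|}|\le(8/r_0)^{Qw}\,\Pr(X_{r_0/4}\cap I=Y).$$
These probabilities sum to at most 1 within each pattern. This proves (1).

*Proof of (a).* Let $J=\lceil(4/r_0)\ln(M/\delta)\rceil$. For $l=1,\dots,J$ put
$$r_l=\frac{r_0}2\Big(1+\frac lJ\Big),\qquad y_l=\frac{1-r_l}{1-r_0/4}\in(0,\,1-r_0/4].$$
Let $q(y)=p(1-(1-r_0/4)y)$ and $b(y)=\prod_l\frac{y-y_l}{1-y_ly}$. On the unit circle, $|q|\le M$ and $|b|=1$. With $\omega_l=-b(0)/(y_lb'(y_l))$, the residue theorem gives
$$p(1)-\sum_l\omega_lp(r_l)=\frac{b(0)}{2\pi\mathrm i}\oint_{|y|=1}\frac{q(y)}{y\,b(y)}\,dy .$$
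The right side has modulus at most $M|b(0)|\le Me^{-Jr_0/4}\le\delta$. The points $y_l$ are at least $r_0/(2J)$ apart, so $|\omega_l|\le1/|b'(y_l)|\le(2J/r_0)^J$.

*Proof of (b) and (c).* Adding or deleting a customer changes only edges at the at most $w$ supply units on its lists. The value $f_j$ can change only if $j$ is within distance $R$ of one of these, in the old or the new graph. So $f$ changes by at most $2Q$ in $\ell_1$ norm.

Now fix $X$ and $j$. Deleting $i\in X$ can change $f_j$ only if it changes one of the $Q$ answers obtained on $X$. This requires $i$ to lie in a queried set $X\cap N_h(j')$ of size at most $w+1$. So at most $Q(w+1)$ deletions affect $f_j$. For $F(X)=\sum_{j\in E}f_j(X)$, the two bounds give
$$\sum_{i\in X}\big(F(X)-F(X-i)\big)^2\le2Q\cdot Q(w+1)|E| .$$
By Efron–Stein, the same quantity bounds $\operatorname{Var}F(X_r)$. By the triangle inequality in $\ell_1$ and in $L^2$, (b) and (c) hold with $B=2Q(w+1)J(2J/r_0)^J$. ∎

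### 2.3 Learning short lists from noisy information

In the next lemma, it is essential that $c$ does not depend on the noise level $B$ or the sampling rate $\mu$.

**Lemma 3.** Let $\gamma\in(0,1)$, $\delta=\gamma/100$, $c=\delta^6$, $B\ge1$ and $0<\mu\le1/2$. There are $K,n_1\le\operatorname{poly}(B/(\mu\gamma))$ and a procedure with the following property.

Let $G$ be a bipartite graph between $D$ and $S$, where the neighbourhood $G(i)$ is visible whenever $i$ is observed. The procedure receives a random vector $\hat u\in\mathbb R^S$ and an independent sample sequence of rate $\mu$. It returns a list rule $L$ with cap $\lceil K/c\rceil$ and $L(i)\subseteq G(i)$.

Suppose that $n\ge n_1$ and that, for some unknown fixed sets $A\subseteq D$ and $U\subseteq S$:

- $G$ has a matching of size at least $\gamma n$ between $A$ and $U$;
- $\hat u$ is a function of independent marks that satisfies (b), (c) and $|\mathbb E\hat u_j-\mathbf 1_U(j)|\le\delta$ for all $j$.

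Then, with probability at least $1/2$, the graph $H(D)$ of the single rule $L$ has a matching of size at least $cn$ between $A$ and $U$.

*Procedure.* Order $S$. For $C\subseteq S$, let the *block* $E(i,C)$ be the first $K$ elements of $G(i)\cap C$, or all of them if there are fewer. Put $\Lambda=\lceil sK/(\delta m)\rceil$ and $C_1=S$. For $t=1,\dots,s$, let $E_t=E(x_t,C_t)$, and obtain $C_{t+1}$ from $C_t$ by two deletions:

1. If $|E_t|=K$ and $\hat u(E_t)\le3\delta K$, delete all of $E_t$. Call this step a *purge*.
2. Delete every supply unit that has now appeared in $\Lambda$ of the blocks $E_1,\dots,E_t$.

Finally, each $i\in D$ draws an independent uniform $t_i\in\{1,\dots,s\}$ and sets $L(i)=E(i,C_{t_i})$. The estimator needs these draws only for observed customers. If $s=0$, all lists are empty.

*Proof.* Choose $K$ so that
$$K\ge\frac2{\delta\mu\gamma},\qquad K\ge\frac{16B^2}{\delta^6},\qquad\frac{\ln(eK)}K\le\frac{\delta^6\gamma^2}{16B^2}.$$
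The assumed matching gives $N,m\ge\gamma n$. For $n_1$ large enough, Chebyshev's inequality gives $\mu\gamma n/2\le s\le n$ with probability at least $0.99$. Condition on such an $s$. Then
$$m/K\le\delta s,\qquad\Lambda\le2sK/(\delta m).$$
Purged blocks are disjoint, so there are at most $m/K$ purges.

**Step 1: the noise is small on the adaptively chosen blocks.** Let $\nu=\hat u-\mathbb E\hat u$ and
$$W=\sum_{t\text{ a purge}}|\nu(E_t)|+\frac1\Lambda\sum_{t=1}^s|\nu(E_t)| .$$
We show that $\Pr(W>\delta^3m)\le\delta$.

Fix $x_1,\dots,x_s$. For $\Pi\subseteq\{1,\dots,s\}$ with $|\Pi|\le m/K$, consider the run in which the purge test is replaced by "$|E_t|=K$ and $t\in\Pi$". Its blocks do not depend on the marks. Let $W_\Pi$ be its value of $W$. The real run is one of these runs, and there are at most $(eK)^{n/K}$ of them.

By (c),
$$\mathbb EW_\Pi\le B\sqrt K\,(m/K+s/\Lambda)\le2Bm/\sqrt K\le\delta^3m/2 .$$
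Each supply unit lies in at most one purged block and in at most $\Lambda$ blocks overall. By (b), one mark therefore changes $W_\Pi$ by at most $2B$. McDiarmid's inequality and a union bound give
$$\Pr(W>\delta^3m)\le(eK)^{n/K}\exp\Big(-\frac{\delta^6\gamma^2n}{8B^2}\Big)\le\exp\Big(-\frac{\delta^6\gamma^2n}{16B^2}\Big).$$
This is at most $\delta$ for $n_1$ large enough.

**Step 2: little of $U$ is deleted.** A purged block satisfies
$$|E_t\cap U|\le\mathbb E[\hat u](E_t)+\delta K\le4\delta K+|\nu(E_t)| .$$
The second deletion rule removes at most $sK/\Lambda\le\delta m$ units in total. So if $W\le\delta^3m$, then
$$|U\setminus C_{s+1}|\le6\delta n. \tag{2}$$

**Step 3: few lists are poor.** Call a block *poor* if it has $K$ elements and fewer than $\delta K$ of them lie in $U$. If $E_t$ is poor and $t$ is not a purge, then $\nu(E_t)>\delta K$. So if $W\le\delta^3m$, the number of steps with a poor block is at most
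$$\frac mK+\frac{\Lambda W}{\delta K}\le3\delta s .$$
By Step 1, its expectation is at most $4\delta s$. Since $x_t$ is uniform on $D$ and independent of $C_t$,
$$\mathbb E\,\#\{i\in D:L(i)\text{ is poor}\}=\frac Ns\,\mathbb E\,\#\{t:E_t\text{ is poor}\}\le4\delta n. \tag{3}$$

**Step 4: the lists are spread out.** Let $\ell_j=\#\{i\in D:j\in L(i)\}$ and
$$p_{tj}=\frac1N\#\{i:j\in E(i,C_t)\}=\Pr(j\in E_t\mid\hat u,x_1,\dots,x_{t-1}).$$
The unit $j$ lies in at most $\Lambda$ blocks. Hence the conditional expectation of $\sum_{t'\ge t}p_{t'j}$, given $\hat u,x_1,\dots,x_{t-1}$, is at most $\Lambda$. It follows that
$$\sum_j\mathbb E\Big(\sum_tp_{tj}\Big)^2\le2\Lambda\sum_{j,t}\mathbb Ep_{tj}\le2\Lambda sK .$$
Given the run, $\ell_j$ is a sum of independent indicators with total mean $(N/s)\sum_tp_{tj}$. Therefore
$$\mathbb E\sum_j\ell_j^2\le NK+\frac{2N^2\Lambda K}s\le NK+\frac{4N^2K^2}{\delta m}\le\frac{5K^2n}{\delta\gamma}. \tag{4}$$

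**Step 5: a large matching survives.** Apply Markov's inequality to (3) and (4). With overall probability at least $0.99(1-\delta-0.2)>1/2$, all of the following hold: (2) is true, at most $40\delta n$ lists are poor, and $\sum_j\ell_j^2\le K^2n/\delta^2$. Assume these.

Suppose $H(D)$ has no matching of size at least $cn$ between $A$ and $U$. By König's theorem, fewer than $cn$ vertices cover its edges between $A$ and $U$. Add the supply units for which $\ell_j$ exceeds the cap. There are at most $cn$ of these, since $\sum_j\ell_j\le NK$. We obtain a set $Z$ with $|Z|\le2cn$ that meets every pair $(i,j)$ with $i\in A$ and $j\in L(i)\cap U$.

The assumed matching of $G$ has at least $100\delta n$ edges. Discard each edge $ij$ for which $j\notin C_{s+1}$, or $L(i)$ is poor, or an endpoint lies in $Z$. At least $50\delta n$ edges remain.

For a remaining edge $ij$, we have $j\notin L(i)$ by the property of $Z$, although $j\in G(i)\cap C_{t_i}$. Thus $|L(i)|=K$. Since $L(i)$ is not poor, it contains at least $\delta K$ elements of $U$. All of them lie in $Z$, because $i\notin Z$. By Cauchy–Schwarz,
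$$50\delta^2Kn\le\sum_{j\in Z\cap S}\ell_j\le\sqrt{2cn}\cdot\frac{K\sqrt n}\delta=\sqrt2\,\delta^2Kn ,$$
a contradiction. ∎

### 2.4 The estimator

Fix an integer $k\ge2$ and set
$$\varepsilon=\frac1k,\quad\gamma=\frac{\varepsilon^3}4,\quad\delta=\frac\gamma{100},\quad c=\delta^6,\quad\sigma=\frac{\varepsilon\sqrt c}5,\quad T=\Big\lceil\frac{32}{\varepsilon^6c}\Big\rceil=O(k^{24}).$$
Simulate $2T+1$ independent Poisson samples of rate $\mu=\rho/(2T+1)$. Start with the empty family of list rules. For the current family, of width $w$, let $\tilde z(X)$ be the output of Lemma 1(3) on $H(X)$.

**Repeat $T$ times:**

1. Draw $(p,q)$ uniformly from $\{0,\dots,k\}^2$.
2. Apply Lemma 2, with fresh marks and accuracy $\delta$, to $f_j(X)=\mathbf 1\{\tilde z_j(X)\le q\varepsilon\}$. Call the result $\hat u$.
3. Run the procedure of Lemma 3 with $\hat u$, a fresh sequence, and $G_{pq}=\{ij:v_{ij}\ge(p+q+1)\varepsilon\}$. Add the resulting rule to the family.

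**Output.** Apply Lemma 2, with the last sample and accuracy $\varepsilon/(w+1)$, to the $(R+2)$-local statistic
$$f_j(X)=\frac1{w+1}\Big(\tilde z_j(X)+\sum_{i:\,ij\in H(X)}\frac{\tilde z_i(X)}{\deg_{H(X)}i}\Big).$$
Return $(w+1)\sum_j\hat f_j$, clipped to $[0,m]$. Call this $\widehat{\mathrm{OPT}}$.

All widths and constants in all rounds depend only on $k$ and $\rho$.

**Proposition 4.** There is $n_0(k,\rho)$, with $\log^*n_0=O_\rho(k^{24})$, such that $\mathbb E|\widehat{\mathrm{OPT}}-\mathrm{OPT}|\le9\varepsilon n$ whenever $n\ge n_0$.

*Proof.* Write $H=H(D)$ and $\tilde z=\tilde z(D)$ for the current family. These are used only in the analysis. Call the family *deficient* if $P(H)<\mathrm{OPT}-3\varepsilon n$.

*One round makes progress.* Condition on all previous rounds, including the draws $t_i$ for all $i\in D$, and suppose the family is deficient. Consider the pairs $ij\in D\times S$ with
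$$v_{ij}\ge\tilde z_i+\tilde z_j+3\varepsilon .$$
They contain a matching of size at least $\varepsilon n$. Otherwise they have a vertex cover $Z$ with $|Z|<\varepsilon n$. Then $\tilde z+\frac32\varepsilon\mathbf 1+\mathbf 1_Z$ is dual feasible for the full problem, so
$$\mathrm{OPT}\le P(H)+\sigma n+\tfrac52\varepsilon n\le P(H)+3\varepsilon n ,$$
contradicting deficiency.

Classify the edges of this matching by $(p,q)=(\lceil\tilde z_i/\varepsilon\rceil,\lceil\tilde z_j/\varepsilon\rceil)$. Some class has at least $\varepsilon n/(k+1)^2\ge\gamma n$ edges. They lie in $G_{pq}$ and join
$$A=\{i:\tilde z_i\le p\varepsilon\}\quad\text{to}\quad U=\{j:\tilde z_j\le q\varepsilon\}.$$
With probability at least $\frac12(k+1)^{-2}\ge\varepsilon^2/8$, the round draws this pair and Lemma 3 succeeds.

In that case the new graph $H'\supseteq H$ contains at least $cn$ disjoint edges with $v_{ij}\ge\tilde z_i+\tilde z_j+\varepsilon$. The vector $z^{H'}$ satisfies the constraints of these edges, so $\|z^{H'}-\tilde z\|^2\ge cn\varepsilon^2/2$. By the choice of $\sigma$, we get $\|z^{H'}-z^H\|\ge\varepsilon\sqrt{cn}/2$. Lemma 1(2) now gives
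$$P(H')-P(H)\ge\varepsilon^3cn/4 .$$

*The final family is rarely deficient.* The quantity $P$ never decreases and stays in $[0,n]$. If the final family is deficient, so was every earlier one. Hence
$$T\cdot\frac{\varepsilon^5cn}{32}\cdot\Pr(\text{final family deficient})\le n,$$
and this probability is at most $\varepsilon$.

*The output is accurate.* If the final family is not deficient, Lemma 1 gives
$$\mathrm{OPT}-4\varepsilon n\le\sum_uz^H_u\le\mathrm{OPT}+\varepsilon n,\qquad\text{so}\qquad\Big|\sum_u\tilde z_u-\mathrm{OPT}\Big|\le5\varepsilon n .$$
Since $\tilde z$ vanishes at isolated vertices, $(w+1)\sum_jf_j(D)=\sum_u\tilde z_u$. By Lemma 2, the unclipped output estimates this sum with bias at most $\varepsilon n$ and variance at most $(w+1)^2B^2n$.

For $n\ge(w+1)^2B^2/\varepsilon^3$, Chebyshev's inequality then shows that the total error exceeds $7\varepsilon n$ with probability at most $2\varepsilon$. Clipping does not increase the error and keeps it at most $n$. This gives the bound $9\varepsilon n$.

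*Size of $n_0$.* By the bounds in Lemmas 1–3, all constants of a round that starts at width $w$, including the next width, are at most $\exp\exp\operatorname{poly}(wk/\rho)$. Let $n_0$ exceed all of them and the threshold just used. Each of the $T=O(k^{24})$ rounds adds a bounded number of exponentials, so $\log^*n_0=O_\rho(k^{24})$. ∎

### 2.5 Completing the proof

Return to $n=|D_0|+|D_1|+m$. In each arm use the largest $k\ge2$ whose threshold $n_0$ is at most the observed number $m$. If there is none, output 0. Let $\hat\Delta$ be the difference of the two outputs.

If $m\ge\sqrt n$ and $n$ is large, then $k=\Omega_\rho((\log^*n)^{1/24})$ in both arms, and Proposition 4 gives the bound. If $m<\sqrt n$, the error is at most $2\sqrt n$. Small $n$ is absorbed into $C_\rho$.

In the Poisson model, apply this bound conditionally on the realized market. Splitting on whether $n\ge\sqrt{\bar n}$ gives
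$$\mathbb E|\hat\Delta-\Delta|=O_\rho\big(\bar n/(\log^*\bar n)^{1/24}\big).$$
Adding one customer or supply unit raises each $\Phi_z(D_z)$ by an amount in $[0,1]$, so it changes $\Delta$ by at most 1. Customers who request in neither arm have no effect. The Poisson Poincaré inequality gives $\operatorname{Var}\Delta\le\bar n$. Thus replacing $\Delta$ by $\mathbb E\Delta$ costs at most $\sqrt{\bar n}$. ∎

## 3. Proof of Theorem B

**Part 1.** Take $k$ demand types, $k$ supply types, $\tau=1$, values $v_{ij}=\mathbf 1\{i=j\}$ and proportional discount $\alpha$. Each supply type has rate 1. Each demand type has rate $\lambda>0$ under control and $\lambda+\beta$ under treatment. Then $\bar n=k(2\lambda+\beta+1)$, and every bias is $k$ times the bias for $k=1$. It suffices to make the latter nonzero.

Let $Y\sim\text{Poisson}(\lambda)$ and $Y'\sim\text{Poisson}(1)$ be the demand under global control and the supply. The function $\varphi(\lambda)=\mathbb E\min(Y,Y')$ is strictly increasing.

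Let $\beta\to\infty$. With probability tending to 1, treated demand exceeds supply and the demand shadow price is 0. The share of matches given to control customers also tends to 0. All estimators are bounded by a constant times $Y'$, so dominated convergence gives
$$\mathbb E\Delta\to1-\alpha-\varphi(\lambda),\qquad\mathbb E\,\mathrm{RCT}\to\frac{1-\alpha}\rho,\qquad\mathbb E\,\mathrm{SP}\to-\alpha .$$
The last two limits do not depend on $\lambda$. So any fixed mixture has nonzero limiting bias for all but at most one $\lambda$.

The limiting bias of SB is
$$\varphi(\lambda)-\mathbb E\min\Big(\frac{Y_0}{1-\rho},\,Y'\Big),\qquad Y_0\sim\operatorname{Bin}(Y,1-\rho).$$
This is positive by Jensen's inequality given $(Y,Y')$, which is strict when $Y=Y'=1$. In each case, fix a large $\beta$ and let $k\to\infty$.

**Part 2.** Let $D_0=\emptyset$ and $L=\lceil(1-\rho)^{-2}\ln n\rceil$. A *gadget* has bits $y_1,\dots,y_L$ and supply units $(r,l)$ for $r\in\{0,1\}$ and $0\le l\le L$. Its customers are as follows, and all unlisted values are 0.

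- For each $r$ and each $l\ge1$, one customer values $(r,l-1)$ and $(r\oplus y_l,l)$ at 1.
- One extra customer values $(0,0)$ at 1, and another values $(0,L)$ at 1.

The customers of the first kind form two disjoint paths, each with $L$ customers and $L+1$ supply units. If $\sum_ly_l$ is even, both extra customers attach to the same path, and the optimum is $2L+1$. If it is odd, they attach to different paths, and the optimum is $2L+2$.

Use $g=\lfloor n/(4L+4)\rfloor$ gadgets, and pad with worthless supply to size $n$. Draw the bits uniformly, conditioned either on all gadgets being even or on all being odd. The two values of $\Delta$ differ by $g$.

The bit $y_l$ is unobserved if both customers of layer $l$ are in control. If every gadget has an unobserved bit, the data have the same law under both priors. This fails with probability at most
$$g\big(1-(1-\rho)^2\big)^L\le g/n\le1/8 .$$
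So the expected errors of any estimator under the two priors sum to at least $7g/8$. Some market therefore has expected error at least $7g/16$. ∎

## 4. Proof of Theorem C

Let $Z_i$ be the treatment indicator of $i$, and let $X=D_0\cup\{i\in D_1:Z_i=1\}$ be the set of requesters. In the cost-excluded design, the platform selects a $v$-optimal matching of $X$ by a rule that ignores the arms. This matching is also $v^1$-optimal. For a fixed discount, this is because all optimal matchings have $\min(|X|,m)$ edges.

For $i\in X$, let $g_i^z$ be the $v^z$-value of $i$'s match, or 0 if $i$ is unmatched. Let
$$a_i^z=\Phi_z(X)-\Phi_z(X-i).$$
The vector $a^z$ is the demand part of the demand-optimal dual solution [Le]. Deleting $i$'s edge from the matching shows that $0\le a_i^z\le g_i^z$.

Put $\chi_i=Z_i/\rho-(1-Z_i)/(1-\rho)$. Then $Z_i/\rho=1+(1-\rho)\chi_i$ and $(1-Z_i)/(1-\rho)=1-\rho\chi_i$. Using strong duality to eliminate the supply prices, the estimators of [DK] become
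$$\mathrm{RCT}=\Phi_1(X)-\Phi_0(X)+\sum_{i\in X}\chi_i\big((1-\rho)g_i^1+\rho g_i^0\big),$$
$$\mathrm{SP}=\Phi_1(X)-\Phi_0(X)+\sum_{i\in X}\chi_i\big((1-\rho)a_i^1+\rho a_i^0\big).$$

If $i\in D_0$, then $X$ is independent of $Z_i$, and $\mathbb E\chi_i=0$. So for $h=g^z$ or $h=a^z$,
$$\langle h\rangle:=\mathbb E\sum_{i\in X}\chi_ih_i=\sum_{i\in D_1\setminus D_0}\mathbb E[h_i\mid Z_i=1].$$
Let $\Gamma_z=\langle g^z\rangle-\langle a^z\rangle\ge0$. Then
$$\mathbb E(\mathrm{RCT}-\mathrm{SP})=(1-\rho)\Gamma_1+\rho\Gamma_0. \tag{5}$$

**The bias of RCT.** Restricting the matching to $D_0$ gives
$$\Phi_0(D_0)\ge\mathbb E\Phi_0(X)-\rho\langle g^0\rangle .$$
The maximum matching weight is submodular in the set of customers [Sh]. Hence
$$\Phi_1(D_1)\le\Phi_1(X)+\sum_{i\in D_1\setminus X}\big(\Phi_1(X+i)-\Phi_1(X)\big).$$
The sum has expectation $(1-\rho)\langle a^1\rangle$, because $X-i$ is independent of $Z_i$. Combining the two bounds,
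$$\operatorname{bias}(\mathrm{RCT})\ge(1-\rho)\Gamma_1. \tag{6}$$

**Comparing the arms.** We claim that $g_i^1-a_i^1\ge(1-\zeta)(g_i^0-a_i^0)$. For a proportional discount this is an equality. For a fixed discount, $\Phi_1(X)=\Phi_0(X)-\kappa\min(|X|,m)$, and there are three cases.

- If $|X|\le m$, both $g_i$ and $a_i$ fall by $\kappa$, so their difference is unchanged.
- If $i$ is unmatched, both differences are 0.
- If $|X|>m$ and $i$ is matched, then $a_i^1=a_i^0$ and $g_i^1=g_i^0-\kappa$. Giving $i$'s partner to an unmatched customer shows that $g_i^0-a_i^0\ge v_{\min}$. The claim follows from $\kappa=\zeta v_{\min}$.

Thus $\Gamma_1\ge(1-\zeta)\Gamma_0$. With (5) and (6),
$$0\le\mathbb E(\mathrm{RCT}-\mathrm{SP})\le\frac2{\theta^*}\operatorname{bias}(\mathrm{RCT}). \tag{7}$$
The mixture has bias $\operatorname{bias}(\mathrm{RCT})-\theta\,\mathbb E(\mathrm{RCT}-\mathrm{SP})$, so the claimed inequality holds for $0\le\theta\le\theta^*$. Since (7) is linear, it is preserved by averaging over Poisson arrivals.

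**Sharpness.** Take $m=1$, $D_0=\emptyset$ and all base values equal to 1, with $\alpha=\zeta$ or $\kappa=\zeta$. Then $\Delta=1-\zeta$. As $|D_1|\to\infty$,
$$\mathbb E\,\mathrm{RCT}\to\frac{1-\zeta}{\rho},\qquad\mathbb E\,\mathrm{SP}\to-\zeta .$$
The ratio of the mixture's bias to that of RCT tends to $1-2\theta/\theta^*$. This has modulus greater than 1 whenever $\theta\notin[0,\theta^*]$. ∎
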